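\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Xo}{\overline{X}}
\newcommand{\Oo}{\overline{O}}
\newcommand{\Ind}{\mathrm{ind}}
\newcommand{\Het}{H_{\textnormal{\'et}}}

\title[Cohomology of compactified Deligne--Lusztig varieties]{Cohomology of compactified Deligne--Lusztig varieties: a counterexample and a corrected theorem}
\author{Claude}
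\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Y.~Wang's paper \emph{Cohomology and geometry of Deligne--Lusztig varieties for $\GL_n$} asserts that the structure sheaf of each smooth compactification $\Xo(w)$ has no higher cohomology. We show that this is false for every $n\geq 4$ and every $q$: the word $w=s_3s_1s_2$ has $H^3(\Xo(w),\Osh)\neq 0$.

We then prove a corrected theorem, valid for all connected reductive groups. The asserted description of $H^0$ holds, Frobenius is nilpotent on the higher cohomology, and the mod $p^m$ and $p$-adic \'etale cohomology are as asserted. The proof is a short application of Smith theory. We also prove the original statement for $n\leq 3$, and for all words containing the longest element of their support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a connected reductive group $G$ over $\Fpbar$, with an $\Fq$-structure and corresponding Frobenius $F$. Every word $w$ in the simple reflections determines a smooth projective variety $\Xo(w)$ on which $G(\Fq)$ acts. Our original goal was a simpler proof of the main theorem of \cite{Wan1}, which describes $H^k(\Xo(w),\Osh)$ for $G=\GL_n$. \emph{That goal cannot be met at full strength, because the theorem is false.} We give a counterexample, followed by a short proof of a corrected statement.

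\subsection{General background}
The Deligne--Lusztig variety attached to a Weyl group element parametrizes the Borel subgroups that are in this relative position to their Frobenius image. A reduced expression $w$ of the element gives the smooth compactification $\Xo(w)$ of \cite[\S 9]{DL}. The construction applies to any element $w$ of the free monoid $F^+$ on the set $S$ of simple reflections, cf.\ \cite{DMR}. It imposes a Frobenius condition on a tower of $\PP^1$-bundles over the flag variety. The structure sheaf of the tower has no higher cohomology, and one may ask how much of this vanishing passes to $\Xo(w)$.

\subsection{The vanishing statement for $\GL_n$}
The following is \cite[Theorem 1.1]{Wan1}.

\begin{claim*}
For $G=\GL_n$ and a word $w\in F^+$ whose set of letters is $I$, with standard parabolic subgroup $P_I$, one has
\begin{equation}\label{claim}
H^k\big(\Xo(w),\Osh\big)=
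\begin{cases}
\Ind_{P_I(\Fq)}^{G(\Fq)}\mathbf 1_{\Fpbar}, & k=0,\\
0, & k>0.
\end{cases}
\end{equation}
\end{claim*}

Wang's argument follows a double induction of Orlik \cite{Orl}. It reduces $w$ to a Coxeter element of a Levi subgroup, using results of Geck--Pfeiffer on conjugacy classes and a theorem of Chatzistamatiou--R\"ulling on birational morphisms. One step asserts that $\Xo(sv)$ and $\Xo(vs)$ have the same $\Osh$-cohomology for $s\in S$; this assertion reappears in \cite[\S 4]{Wan2}. The natural maps between these two varieties are purely inseparable. They preserve \'etale cohomology, but we shall see that they need not preserve the cohomology of $\Osh$.

\subsection{Statement of results}

\begin{theorem}\label{counter}
Let $q$ be any prime power and $w=s_3s_1s_2$. For $G=\GL_4$,
\[
\dim H^3\big(\Xo(w),\Osh\big)=\binom{q+1}{3}^2-\binom{q}{3}^2>0 .
\]
For $G=\GL_n$ with $n>4$, the group $H^3(\Xo(w),\Osh)$ is nonzero as well.
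\end{theorem}

The closest earlier examples come from the study of non-liftable varieties. Hirokado \cite{Hir} in characteristic $3$ and Langer \cite{Lan} in characteristic $2$ obtained Calabi--Yau threefolds as inseparable quotients of blow-ups of $\PP^3$. Ekedahl \cite{Eke} related the first of these to Deligne--Lusztig varieties. For $q=2$ our threefold has trivial canonical bundle and appears to be Langer's, although we neither prove nor use this. Complete intersections in a product of two projective spaces, our tool below, also occur in \cite{Lan}. For canonical bundles of the $\Xo(w)$ in general, and inseparable maps between them, see G\"ortz--Schr\"oer \cite{GS}. We claim no novelty for the threefold itself.

Our main theorem replaces vanishing by nilpotence.

\begin{theorem}\label{main}
Let $G$ be any connected reductive group defined over $\Fq$, let $w\in F^+$, and let $I$ be the smallest $F$-stable subset of $S$ containing the letters of $w$.
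\begin{enumerate}
\item[(i)] $H^0(\Xo(w),\Osh)=\Ind_{P_I(\Fq)}^{G(\Fq)}\mathbf 1_{\Fpbar}$.
\item[(ii)] For $k>0$, the $p$-th power map of $\Osh$ is nilpotent on $H^k(\Xo(w),\Osh)$.
\item[(iii)] For $R=\ZZ/p^m\ZZ$ and for $R=\ZZ_p$,
\[
\Het^k\big(\Xo(w),R\big)=
\begin{cases}
\Ind_{P_I(\Fq)}^{G(\Fq)}\mathbf 1_{R}, & k=0,\\
0, & k>0.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that \eqref{claim} becomes true when $\Xo(w)$ is replaced by its perfection. For $\GL_n$, part (iii) is \cite[Corollary 1.2]{Wan1}, which was deduced there from the Claim and so needed a new proof. The computation of compactly supported cohomology in \cite[\S 8]{Wan1} uses the Claim only through that corollary. Part (i) amounts to the known description of the components of $\Xo(w)$, cf.\ \cite{BR} and \cite[Proposition 2.3.8]{DMR}; our argument reproves it.

The proof runs as follows. A point of $\Xo(w)$ is a gallery of Borel subgroups that closes up after a Frobenius twist. We arrange $N$ galleries in a circle, where $N$ is a large power of $p$. The circle is so long that it can be closed from any starting point, and this forces the variety of such circles to have the mod $p$ cohomology of a point on each component. Rotating the circle gives an action of a $p$-group with fixed locus $\Xo(w)$, and Smith theory concludes. No reduction to Coxeter elements, base case or birational invariance theorem is needed.

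The version of Smith theory we use, in which the prime may equal the characteristic, is taken from Serre \cite[\S\S 7.4, 8]{Ser}. We include its short proof. The variety of circles comes from the Weil restriction of $G$ from $\mathbb F_{q^N}$. Combining Smith theory with cyclic base change is an established idea in representation theory, cf.\ \cite{TV}, \cite{Cot}. We do not know of an earlier application to Theorem \ref{main}.

Finally, \eqref{claim} holds unchanged in the following cases.

\begin{theorem}\label{cases}
In the setting of Theorem \ref{main}, suppose that either
\begin{enumerate}
\item[(i)] some subword of $w$ is a reduced expression of the longest element of $W_I$, or
\item[(ii)] $G=\GL_n$ with $n\leq 3$.
\end{enumerate}
Then $H^k(\Xo(w),\Osh)=0$ for all $k>0$.
\end{theorem}

Thus, for each $q$, the Claim is true for $\GL_n$ if and only if $n\leq 3$.

\subsection{Structure of the paper}
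Section \ref{secdl} sets up notation. Section \ref{seccounter} proves Theorem \ref{counter} and locates the error in \cite{Wan1}. Section \ref{secacyclic} contains the three lemmas from which Theorem \ref{main} is deduced in Section \ref{secmain}; these two sections are independent of Section \ref{seccounter}. Theorem \ref{cases} is proved in Section \ref{seccases}. No result of \cite{Wan1} is used in the proofs of the three theorems.

\section{Deligne--Lusztig varieties}\label{secdl}

\subsection{Notations}
All schemes are over $\Fpbar$, and points are $\Fpbar$-points. Varieties are reduced, but may be reducible. Choose an $F$-stable Borel subgroup $B^*$ and an $F$-stable maximal torus in it, with Weyl group $W$ and simple reflections $S$. We regard $X=G/B^*$ as the variety of Borel subgroups.

For $I\subseteq S$, let $W_I$ be the subgroup generated by $I$, let $w_I$ be its longest element, and let $P_I=B^*W_IB^*$. Denote the projection by $\rho_I\colon X\to G/P_I$. For $s\in S$, the map $\rho_s=\rho_{\{s\}}$ is a Zariski locally trivial $\PP^1$-bundle. We write $B\sim_sB'$ if $\rho_s(B)=\rho_s(B')$, that is, if $B$ and $B'$ are equal or in relative position $s$.

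The Frobenius permutes $S$. It is bijective on $X$, and on $G/P_I$ when $I$ is $F$-stable. Moreover, $B\sim_sB'$ if and only if $FB\sim_{F(s)}FB'$.

\subsection{Smooth compactifications}

\begin{dfn}
Let $w=t_1\cdots t_r\in F^+$, with $t_j\in S$. The variety of \emph{galleries of type $w$} is
\[
\Oo(w)=\{(B_0,\dots,B_r)\in X^{r+1}\mid B_{j-1}\sim_{t_j}B_j\text{ for }1\leq j\leq r\}.
\]
Let $\alpha,\beta\colon\Oo(w)\to X$ be the first and last entries. Then
\[
\Xo(w)=\{b\in\Oo(w)\mid \beta(b)=F\alpha(b)\}.
\]
\end{dfn}

This is the definition used in \cite{Wan1}. Both $\alpha$ and $\beta$ are $r$-fold iterated $\PP^1$-bundles. Since $\beta$ is smooth and $dF=0$, the equation $\beta=F\alpha$ defines a smooth projective scheme of pure dimension $r$.

Let $I$ be the smallest $F$-stable subset of $S$ containing the letters of $w$. The map $\rho_I$ is constant along a gallery of type $w$. For a gallery in $\Xo(w)$, its value is therefore fixed by $F$. By Lang's theorem, $(G/P_I)^F=G(\Fq)/P_I(\Fq)$. For $P$ in this finite set, put
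\[
X_P=\rho_I^{-1}(P),\qquad \Oo_P(w)=\alpha^{-1}(X_P),\qquad \Xo_P(w)=\Xo(w)\cap\Oo_P(w).
\]
Then $F$ maps $X_P$ bijectively to itself. We obtain a decomposition into open and closed pieces
\begin{equation}\label{pieces}
\Xo(w)=\coprod_{P\in G(\Fq)/P_I(\Fq)}\Xo_P(w),
\end{equation}
and $g\in G(\Fq)$ carries $\Xo_P(w)$ to $\Xo_{gP}(w)$. Each piece is nonempty, since it contains the constant gallery at some $G(\Fq)$-conjugate of $B^*$.

\subsection{Conventions for $G=\GL_n$}
Here $X$ is the variety of complete flags $(V_1,\dots,V_{n-1})$ in $\Fpbar^{\,n}$, and $F$ raises coordinates to the $q$-th power. It acts trivially on $S=\{s_1,\dots,s_{n-1}\}$. Two flags are related by $\sim_{s_i}$ when they agree in all dimensions other than $i$.

\section{A counterexample}\label{seccounter}

\subsection{Cohomology of $\Xo(s_3s_1s_2)$}

\begin{proof}[Proof of Theorem \ref{counter}]
For $n>4$, the piece of \eqref{pieces} on which $V_4,\dots,V_{n-1}$ are the standard subspaces is the variety $\Xo(w)$ for $\GL_4$. So let $n=4$, and write $Y=\Xo(s_3s_1s_2)$. Each member of the flag moves at most once along a gallery of this type. A point of $Y$ is therefore a gallery
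\[
(V_1,V_2,V_3),\quad (V_1,V_2,FV_3),\quad (FV_1,V_2,FV_3),\quad (FV_1,FV_2,FV_3),
\]
and $\alpha$ identifies the smooth threefold $Y$ with
\[
\{(V_1,V_2,V_3)\in X\mid FV_1\subset V_2\subset FV_3\}.
\]

\emph{Step 1: a complete intersection.} Let $g\colon X\to\PP^3\times\PP^3$ send a flag to $(x,y)$, where $x$ spans $V_1$ and $y$ is an equation of $V_3$. On $Y$ we have $V_1\subset V_3$, $FV_1\subset V_3$ and $V_1\subset FV_3$. Hence $g$ restricts to a morphism $f\colon Y\to Q$, where $Q$ is the subscheme
\[
\sum_i x_iy_i=\sum_i x_i^qy_i=\sum_i x_iy_i^q=0 .
\]
The Jacobian matrix of these equations has rows $(y,x)$, $(0,x^q)$ and $(y^q,0)$, with powers taken coordinatewise. It has rank $3$ unless $x^q$ is proportional to $x$ and $y^q$ is proportional to $y$. So $Q$ is smooth of dimension $3$ outside the finite set $\Sigma=Q(\Fq)$. Every component of $Q$ has dimension at least $3$. Thus $Q$ is a complete intersection of pure dimension $3$, and it is normal by Serre's criterion.

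\emph{Step 2: comparison of $Y$ and $Q$.} At each point of $Q$ we have
\[
V_1+FV_1\subset V_3\cap FV_3,
\]
and the fibre of $f$ consists of the planes $V_2$ lying between these two spaces. Outside $\Sigma$, at least one of the two is itself a plane. The formulas $V_2=V_1+FV_1$ and $V_2=V_3\cap FV_3$, on the respective open sets, then give an inverse of $f$ over $Q\setminus\Sigma$. The fibres over $\Sigma$ are curves, so $f$ is birational. Since $Q$ is normal, $f_*\Osh_Y=\Osh_Q$.

The map $g$ is a $\PP^1$-bundle over its image. Hence $R^1g_*\Osh_X=0$, and $R^jg_*$ vanishes on all coherent sheaves for $j\geq2$. Applying this to $0\to\mathcal I_Y\to\Osh_X\to\Osh_Y\to0$ gives $R^jf_*\Osh_Y=0$ for all $j>0$. Therefore $H^k(Y,\Osh)=H^k(Q,\Osh)$ for all $k$.

\emph{Step 3: cohomology of $Q$.} On $\PP^3\times\PP^3$ we have the Koszul resolution $0\to K_3\to K_2\to K_1\to\Osh\to\Osh_Q\to0$, with
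\begin{align*}
K_1&=\Osh(-1,-1)\oplus\Osh(-q,-1)\oplus\Osh(-1,-q),\\
K_2&=\Osh(-q-1,-2)\oplus\Osh(-2,-q-1)\oplus\Osh(-q-1,-q-1),\\
K_3&=\Osh(-q-2,-q-2).
\end{align*}
For $a,b\geq1$, the cohomology of $\Osh(-a,-b)$ is concentrated in degree $6$ and has dimension $\binom{a-1}{3}\binom{b-1}{3}$. In particular $K_1$ has no cohomology, so $H^k(Q,\Osh)=H^{k+2}(K_2/K_3)$ for $k>0$. This gives an exact sequence
\[
0\to H^3(Q,\Osh)\to H^6(K_3)\to H^6(K_2)\to H^4(Q,\Osh).
\]
The last term is zero because $\dim Q=3$. The two terms before it have dimensions $\binom{q+1}{3}^2$ and $\binom q3^2$, and the formula follows.
\end{proof}

\begin{remark}
The non-vanishing can be confirmed without higher direct images or the Koszul complex. Adjunction gives $\omega_Q=\Osh_Q(q-2,q-2)$. As $f$ is an isomorphism outside a subset of codimension $2$ in $Y$, we get $\omega_Y=f^*\Osh_Q(q-2,q-2)$. This bundle is globally generated, so $H^3(Y,\Osh)=H^0(Y,\omega_Y)^\vee\neq0$.
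\end{remark}

\subsection{The cyclic shifting operation}
Let $s\in S$ and let $v$ be a word of length $r$. In \cite[Lemma 4.2]{Wan1}, the map
\[
\pi_2\colon\Xo(svs)\to\Xo(sv),\qquad (B_0,\dots,B_{r+1},FB_0)\mapsto(B_{r+1},FB_1,\dots,FB_{r+1}),
\]
is asserted to be a $\PP^1$-bundle in the fppf topology. The equality $\pi_{2*}\Osh=\Osh$ is then deduced in the proof of \cite[Proposition 4.4]{Wan1}.

However, $\pi_2=\phi\circ\pi_1$, where $\pi_1\colon\Xo(svs)\to\Xo(vs)$ is the $\PP^1$-bundle that forgets $B_0$, and
\[
\phi(B_1,\dots,B_{r+1},FB_1)=(B_{r+1},FB_1,\dots,FB_{r+1}).
\]
The morphism $\phi$ is finite and bijective. For $s=s_3$ and $v=s_1s_2$, it is given on first entries by
\[
\Xo(s_1s_2s_3)\to\Xo(s_3s_1s_2),\qquad (V_1,V_2,V_3)\mapsto(FV_1,FV_2,V_3).
\]
On the line of flags with fixed $\Fq$-rational $V_2\subset V_3$, this is the Frobenius of $\PP^1$. So $\phi$ is not an isomorphism, and neither is $\Osh\to\phi_*\Osh=\pi_{2*}\Osh$. The fibres of $\pi_2$ are projective lines only after passing to their reduced structure.

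\section{Acyclic varieties}\label{secacyclic}

\subsection{Fibrations and fixed points}

\begin{dfn}
A projective scheme $Y$ is \emph{acyclic} if $\Het^0(Y,\Fp)=\Fp$ and $\Het^k(Y,\Fp)=0$ for all $k>0$.
\end{dfn}

An acyclic scheme is nonempty and connected. The notion ignores nilpotents, so in this section and the next we give all schemes their reduced structure. A point is acyclic. So is $\PP^1$, by the Artin--Schreier sequence
\begin{equation}\label{AS}
0\to\Fp\to\Osh\xrightarrow{\,F_p-1\,}\Osh\to0,
\end{equation}
where $F_p$ is the $p$-th power map.

\begin{lemma}\label{fibres}
Let $f\colon Y\to Y'$ be a morphism of projective varieties whose fibre over every point is acyclic. Then $Y$ is acyclic if and only if $Y'$ is. This applies in particular to bijective morphisms and to $\PP^1$-bundles.
\end{lemma}

\begin{proof}
Proper base change holds for all torsion sheaves \cite[VI, \S2]{Mil}. It shows that $\Fp\to Rf_*\Fp$ is an isomorphism on stalks at closed points, hence an isomorphism.
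\end{proof}

The next lemma is P.~A.~Smith's theorem in \'etale cohomology. The statement and the argument are contained in \cite[Theorem 7.5 and \S 8]{Ser}.

\begin{lemma}[Smith]\label{smith}
Let a cyclic group $C$ of $p$-power order act on an acyclic projective variety $Y$, with $Y^C\neq\emptyset$. Then $Y^C$ is acyclic.
\end{lemma}

\begin{proof}
Taking fixed points in stages, we may assume that $C=\langle\sigma\rangle$ has order $p$. Let $\mathcal A$ and $\mathcal B$ be the direct images on $Y/C$ of the constant sheaves $\Fp$ on $Y$ and on $Y^C$. They compute the cohomology of $Y$ and of $Y^C$, since both map finitely to $Y/C$. Put $\tau=\sigma-1$. For $(a,b)=(1,p-1)$ and for $(a,b)=(p-1,1)$, the sequence
\[
0\to\tau^a\mathcal A\to\mathcal A\xrightarrow{(\tau^b,\ \mathrm{res})}\tau^b\mathcal A\oplus\mathcal B\to0
\]
is exact. Indeed, at a free orbit the stalks of $\mathcal A$ and $\mathcal B$ are $\Fp[\tau]/(\tau^p)$ and $0$. At a fixed point both are $\Fp$, and $\tau=0$.

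As $Y$ is acyclic, $H^k(\tau^b\mathcal A)\oplus H^k(\mathcal B)$ injects into $H^{k+1}(\tau^a\mathcal A)$ for $k\geq1$. Cohomology vanishes in large degrees. By descending induction on $k$, the sheaves $\tau\mathcal A$, $\tau^{p-1}\mathcal A$ and $\mathcal B$ have no cohomology in degrees $k\geq1$. It follows that $\Fp=H^0(\mathcal A)$ surjects onto $H^0(\mathcal B)$, which is nonzero by assumption.
\end{proof}

\subsection{Galleries with fixed ends}
For $u\in F^+$ and $B,B'\in X$, let $Z(u;B)$ be the variety of galleries of type $u$ starting at $B$. Let $Z(u;B,B')$ consist of those that also end at $B'$. We call $u$ \emph{$I$-full} if its letters lie in $I$ and some subword, not necessarily consecutive, is a reduced expression of $w_I$. The following is the standard induction on the fibres of a Bott--Samelson map.

\begin{lemma}\label{galleries}
\textup{(i)} Each $Z(u;B,B')$ is empty or acyclic.

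\textup{(ii)} Let $u$ be $I$-full, and let $X'$ be a fibre of $\rho_I$. Then $Z(u;B,B')$ is acyclic for all $B,B'\in X'$, and $X'$ is acyclic.
\end{lemma}

\begin{proof}
(i) This is clear for the empty word. Let $u=u't$ with $t\in S$, and put
\[
E=\beta\big(Z(u';B)\big),\qquad L=\{B''\in X\mid B''\sim_tB'\}\cong\PP^1 .
\]
The penultimate entry defines a surjection $Z(u;B,B')\to E\cap L$. Its fibres $Z(u';B,B'')$ are acyclic by induction. By Lemma \ref{fibres}, it suffices to show that $E\cap L$ is empty, a point, or $L$.

Choose a maximal torus in $B\cap B'$, and let $\gamma$ be the simple root for $B'$ that corresponds to $t$. Each of the root subgroups $U_{\pm\gamma}$ acts on $L$ with two orbits, a point and its complement. One of these two subgroups lies in $B$. Since $E$ is closed and $B$-stable, the assertion follows.

(ii) After translating by $G$, we may assume that $B=B^*$ and $X'=P_I/B^*$. For $u=t_1\cdots t_m$, the image of $\beta\colon Z(u;B^*)\to X'$ is $P_{t_1}\cdots P_{t_m}/B^*$. It is closed and contains the dense cell $B^*w_IB^*/B^*$, so it equals $X'$. All fibres of this map are therefore acyclic by (i). Its source is an iterated $\PP^1$-bundle over a point, so $X'$ is acyclic by Lemma \ref{fibres}.
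\end{proof}

\section{The main theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that each piece $\Xo_P(w)$ of \eqref{pieces} is acyclic. Let $\delta$ be the order of $F$ on $S$, and let $N\geq\delta\,\ell(w_I)$ be a power of $p$. In the word
\[
u=w\,F(w)\cdots F^{N-1}(w),
\]
any $\delta$ consecutive factors together involve every element of $I$. Hence $u$ is $I$-full. (For $\GL_n$ we simply have $u=w^N$.) Consider the projective variety
\[
Y=\big\{(b_j)_{j\in\ZZ/N\ZZ}\in\Oo_P(w)^N\ \big|\ \beta(b_j)=F\alpha(b_{j+1})\text{ for all }j\big\}.
\]
The group $\ZZ/N\ZZ$ acts on $Y$ by shifting the indices, and the fixed locus is the diagonal copy of $\Xo_P(w)$.

Map $Y$ to $X_P$ by $(b_j)\mapsto\alpha(b_0)$, and let $(b_j)$ lie in the fibre $Y_B$ over $B\in X_P$. Each of the galleries
\[
b_0,\quad Fb_1,\quad F^2b_2,\quad\dots,\quad F^{N-1}b_{N-1}
\]
ends where the next begins, and the last ends at $F^NB$. Joining them defines a morphism
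\[
Y_B\longrightarrow Z(u;B,F^NB).
\]
It is bijective. The inverse on points cuts a gallery into $N$ segments of length $\ell(w)$ and applies $F^{-j}$ to the segment with index $j$, using that $F$ is bijective on $X_P$.

By Lemma \ref{galleries}(ii), both $Z(u;B,F^NB)$ and $X_P$ are acyclic. Lemma \ref{fibres} now shows that every $Y_B$ is acyclic, and then that $Y$ is acyclic. By Lemma \ref{smith}, so is the nonempty fixed locus $\Xo_P(w)$.

\smallskip
The three assertions follow from this. Each $\Xo_P(w)$ is connected, reduced and projective. So $H^0(\Xo(w),\Osh)$ is, equivariantly, the space of $\Fpbar$-valued functions on $G(\Fq)/P_I(\Fq)$, which is (i).

In the same way, $\Het^0(\Xo(w),\ZZ/p^m\ZZ)$ is the module of $\ZZ/p^m\ZZ$-valued functions on this set. The higher groups vanish because $\ZZ/p^m\ZZ$ is an iterated extension of copies of $\Fp$. The transition maps in $m$ are surjective, and passing to the limit completes (iii).

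Finally, let $k>0$. By \eqref{AS}, every $F_p$-fixed vector of $H^k(\Xo(w),\Osh)$ comes from $\Het^k(\Xo(w),\Fp)=0$. A finite-dimensional $\Fpbar$-vector space with a $p$-linear endomorphism is the direct sum of the span of the fixed vectors and a subspace on which the endomorphism is nilpotent \cite[\S 14]{Mum}. This proves (ii).
\end{proof}

\section{Cases in which the higher cohomology vanishes}\label{seccases}

For $v\in W$, let $X_v=\overline{B^*vB^*}/B^*$ be the Schubert variety. We use the following classical theorem \cite[II.14.15]{Jan}, cf.\ \cite[\S\S 3.3--3.4]{BK}: if $u$ is a reduced expression of $v$, then $\beta\colon Z(u;B^*)\to X$ has image $X_v$, and $R\beta_*\Osh=\Osh_{X_v}$. Its extension to arbitrary words is also well known, and we recall the argument.

\begin{lemma}\label{BS}
For any $u\in F^+$, the image of $\beta\colon Z(u;B^*)\to X$ is a Schubert variety, and $R\beta_*\Osh$ is its structure sheaf.
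\end{lemma}

\begin{proof}
Let $u=tu'$ with $t\in S$, and suppose that the lemma holds for $u'$ with image $X_v$. Then $\beta$ factors as
\[
Z(u;B^*)=P_t\times^{B^*}Z(u';B^*)\longrightarrow P_t\times^{B^*}X_v\xrightarrow{\ \mu\ }X .
\]
Locally over $P_t/B^*$, the first arrow is the product of the identity with the map for $u'$. Hence $R\beta_*\Osh=R\mu_*\Osh$. This depends only on $t$ and $v$, so we may take $u'$ to be a reduced expression of $v$. If $tv>v$, then $u$ is reduced and the classical theorem applies. If $tv<v$, then $X_v$ is $P_t$-stable, and $\mu$ is identified with the projection $\PP^1\times X_v\to X_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
(i) By \eqref{pieces}, it suffices to treat the piece with $X_P=P_I/B^*$. The word $w$ is $I$-full, so $\beta\colon Z(w;B^*)\to X_P$ is surjective, and $R\beta_*\Osh=\Osh$ by Lemma \ref{BS}. As $Z(w;B^*)$ is an iterated $\PP^1$-bundle over a point, this gives $H^k(X_P,\Osh)=0$ for $k>0$. Applying $P_I\times^{B^*}(-)$ to $\beta$, we see that
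\[
\varepsilon=(\alpha,\beta)\colon\Oo_P(w)\to X_P\times X_P
\]
also satisfies $R\varepsilon_*\Osh=\Osh$.

The graph of $F$ in $X_P\times X_P$ is locally defined by a regular sequence of length $d=\dim X_P$. Its preimage $\Xo_P(w)$ has codimension $d$ in the smooth variety $\Oo_P(w)$, so the sequence remains regular after pullback. Thus $\varepsilon$ and the inclusion of the graph are Tor-independent. Base change gives $R\alpha_*\Osh_{\Xo_P(w)}=\Osh_{X_P}$, and the vanishing follows.

(ii) The only words not covered by (i) occur for $n=3$. They are $s^at^b$, with $\{s,t\}=\{s_1,s_2\}$ and $a,b\geq1$. For any simple reflection $s$, forgetting the flag between two adjacent copies of $s$ is a $\PP^1$-bundle $\Xo(w_1ssw_2)\to\Xo(w_1sw_2)$, being a base change of $\rho_s$. So we may assume that $a=b=1$.

Now $\Xo(s_1s_2)=\{(V_1,V_2)\in X\mid FV_1\subset V_2\}$ is the complete intersection $\sum x_iy_i=\sum x_i^qy_i=0$ in $\PP^2\times\PP^2$. The nontrivial line bundles in its Koszul resolution are
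\[
\Osh(-1,-1),\qquad\Osh(-q,-1),\qquad\Osh(-q-1,-2).
\]
None of them has any cohomology, so $H^k(\Xo(s_1s_2),\Osh)=0$ for $k>0$. Exchanging the two factors $\PP^2$ gives the case of $\Xo(s_2s_1)=\{V_1\subset FV_2\}$.
\end{proof}

\end{document}
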